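# UNIVERSAL OSCILLATIONS NEAR ZERO ENERGY FOR LONG RINGS OF NON-GAUSSIAN REAL OR COMPLEX MATRICES

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider a ring of $L$ sites joined by independent $N\times N$ hopping matrices with distribution $\exp(-N\,{\rm Tr}\,V(X^\dagger X))$. Brézin, Hikami and Zee conjectured that the oscillations of the spectrum near zero do not depend on $V$, apart from a scale. We prove that the lowest levels of the ring converge jointly to the Bessel process. This holds for every continuous confining $V$, for real as well as complex matrices, with any fixed number of zero modes, and for all lengths $L=o(N)$. The scale is given by one explicit equation, and no regularity of the singular value density of a link is needed. We then show that the result fails for Gaussian links when $N$ is odd and $L\gg N\log^2N$, and for links carrying only a random flux.

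## 1. Introduction

When a particle hops between two sublattices, its levels come in pairs $\pm\lambda$, and those closest to zero are repelled by their partners. For a single Gaussian hopping matrix the resulting oscillations are expressed by Bessel functions [2]. Brézin, Hikami and Zee [1] found the same oscillations, by a saddle-point calculation, for rings and lattices of complex Gaussian matrices with a fixed number $L$ of sites. For a single matrix they also treated the real case, and checked to first order that a quartic term changes only the scale. They conjectured that the law persists on a lattice for an arbitrary potential $V$, with a scale $F(V)$ which they left undetermined.

The one-matrix problem is now well understood, both for invariant weights [3] and for independent entries [4]. For several invariant matrices, the closest result we know is that of Che and Lopatto [5]. It concerns the least singular value of a sum of two complex randomly rotated matrices, under regularity conditions on their spectra, and corresponds to $L=2$ below.

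A ring whose length grows with $N$ is a band matrix. Calculations for wires with sublattice symmetry predict that random matrix behavior is lost at lengths proportional to $N$ [6], and localization at zero energy is studied in [7]. Without this symmetry, delocalization and bulk universality are known for $L\le N^{1-\epsilon}$ [8]. For complex Gaussian blocks, Ghosal and Remy [9] have obtained the equidistribution of eigenvectors for $L=o(N)$ and the cross-over at $L\sim N$. Non-hermitian Gaussian band matrices are treated in [10]. The works [8–10] assume independent entries, and their theorems do not concern the levels next to the origin of a symmetric spectrum.

Here we treat the ring for arbitrary $V$, in both symmetry classes and throughout the range $L=o(N)$, and we determine $F(V)$. The proof has three steps:

i) We cut the ring and impose separate boundary conditions at the two ends. The problem becomes triangular, as in Newman's calculation of Lyapunov exponents [11], and amplitudes are products of independent scalars.

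ii) We average over these boundary conditions. This uses the approximation of an averaged random projector by a resolvent, an idea found in [12], which we prove for our strongly ill-conditioned products.

iii) We close the ring with one Haar matrix, integrated exactly by the colour-flavour transformation [13, 14].

The levels are then recovered by the sampling argument of Tao and Vu [4]. Finally we give two situations in which universality fails.

## 2. Ring of matrices

**2.1 The model**

Let $L=2\ell$. The links $X_1,\dots,X_L$ are independent, identically distributed, invertible $N\times N$ matrices, real ($\beta=1$) or complex ($\beta=2$). In the real case "unitary" will mean orthogonal. The Hamiltonian is

$$M=\begin{pmatrix}0&C^\dagger\\ C&0\end{pmatrix},\qquad (Cv)_i=X_{2i-1}v_i+X_{2i}v_{i+1},\quad 1\le i\le \ell,\quad v_{\ell+1}=v_1. \tag{2.1}$$

To allow a fixed number $\nu\ge0$ of zero modes, we remove $\nu$ orbitals from one site. This replaces $C$ by the matrix $C_\nu$ obtained by deleting its first $\nu$ rows. The positive levels $\lambda_1\le\lambda_2\le\cdots$ are the singular values of $C_\nu$.

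We assume that the law of a link $X$ is invariant under $X\to UXU'$ for unitary $U,U'$, and that for some $K$ independent of $N$:

(i) the mean eigenvalue distribution of $X^\dagger X$ converges weakly to a probability measure $\mu$, which is not a point mass and has $\mu(\{0\})=0$;

(ii) ${\rm Var}\,{\rm Tr}f(X^\dagger X)\le KN\sup|f|^2$ for every bounded continuous $f$;

(iii) ${\rm Prob}(\|X\|>K)\le K/N$.

Define $\omega>0$ by

$$\int\frac{x}{x+\omega^2}\,d\mu(x)=\frac12 . \tag{2.2}$$

**2.2 The result**

A standard Gaussian matrix has independent centered entries, real or complex according to $\beta$, with $E|g|^2=1$. Take such a matrix of size $k\times(k+\nu)$ and multiply its singular values by $2\sqrt k$. As $k\to\infty$ the smallest ones converge jointly in distribution to the points $\zeta_1<\zeta_2<\cdots$ of the Bessel process with parameters $\beta,\nu$ [15].

**Theorem.** *Assume (i)–(iii), and let $N\to\infty$ with $L/N\to0$. For every fixed $n$,*

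$$\frac{NL}{2\omega}\,(\lambda_1,\dots,\lambda_n)\ \longrightarrow\ (\zeta_1,\dots,\zeta_n)\quad\text{in distribution}. \tag{2.3}$$

In the two cases considered in [1], the density of the limiting points is

$$\frac\zeta2\left[J_0^2(\zeta)+J_1^2(\zeta)\right]\quad(\beta=2,\ \nu=0),\qquad \frac\zeta2\Big[J_0^2(\zeta)+J_1^2(\zeta)-\frac{J_0(\zeta)J_1(\zeta)}{\zeta}\Big]\quad(\beta=1,\ \nu=1).$$

The argument of the Bessel functions is written $2NLF\lambda$ in [1], so that

$$F(V)=\frac1{4\omega}. \tag{2.4}$$

For complex Gaussian links $\omega=1/\sqrt2$, and we recover the argument $NL\lambda/\sqrt2$ found there.

Below, limits of random quantities are in probability unless stated otherwise. Constants may depend on $K$, $\mu$ and fixed integers, but not on $N$ or $L$.

**2.3 Non-Gaussian probability distribution**

Let $V$ be continuous on $[0,\infty)$, with $V(x)/\log x\to\infty$ at infinity, and let $X$ have density proportional to $\exp(-N\,{\rm Tr}\,V(X^\dagger X))$. The eigenvalues of $X^\dagger X$ have density proportional to

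$$|\Delta(x)|^\beta\prod_a x_a^{\beta/2-1}e^{-NV(x_a)},$$

where $\Delta$ is the Vandermonde determinant. We check the three assumptions.

Assumption (i) is the standard convergence to the equilibrium measure [16]. This measure has finite logarithmic energy, hence no atoms.

For (iii), condition on all the eigenvalues but one, $x$. We have $\prod_a|x-x_a|\le(1+x)^N\prod_a(1+x_a)$. By Jensen's inequality on $[1,2]$, the conditional normalization is at least $e^{-O(N)}\prod_a(1+x_a)^\beta$. The conditional probability of $x>K^2$ is therefore at most $e^{O(N)}\int_{K^2}^\infty(1+x)^{\beta N}e^{-NV(x)}dx$. This is less than $e^{-N}$ for large $K$.

For (ii) we use a theorem of Anari, Liu, Oveis Gharan and Vinzant [17]. If $T$ is positive semidefinite and $0\le\alpha\le1$, then $\sum_{|I|=N}(\det T_I)^\alpha\prod_{i\in I}z_i$ is log-concave at $z=(1,\dots,1)$, where $T_I$ is the principal submatrix on $I$. Discretize the one-body weight into masses $w(x)$ on a finite grid. Take $\alpha=\beta/2$, and let $T$ be the Gram matrix of the vectors $w(x)^{1/\beta}(1,x,\dots,x^{N-1})$. The coefficients of the polynomial are then $|\Delta|^\beta\prod w$. Its log-concavity in the direction $f$ reads

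$${\rm Var}\sum_af(x_a)\le E\sum_af(x_a)^2 .$$

Refining the grid gives (ii).

The theorem thus covers all these potentials, including those for which $\mu$ has several cuts or a gap at the origin. It also covers links with prescribed bounded singular values satisfying (i).

## 3. The open chain in triangular form

**3.1 One link**

By (i)–(iii) there is $c_0>0$ such that, with probability $1-O(1/N)$, we have $\|X\|\le K$ and at least $3N/4$ eigenvalues of $X^\dagger X$ exceed $c_0$. We condition every link on this event. The joint law changes by $O(L/N)$ in total variation. Independence, invariance, (i) and (ii) are preserved, the last with a larger constant.

For a positive matrix $T$, let $T_m$ be its upper left $m\times m$ block, and put $r_m(T)=\det T_m/\det T_{m-1}$. We show in Appendix A that there are numbers $\omega_N\to\omega$ such that, for $m=N/2+O(1)$ and $b=\pm1,\pm2$,

$$E\,r_m(X^\dagger X)^b=\omega_N^{2b}\,\big(1+O(1/N)\big),\qquad E\,\|(X^\dagger X)_m^{-1}\|=O(1). \tag{3.1}$$

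By Jacobi's identity for complementary minors, $r_m((XX^\dagger)^{-1})$ has the law of $1/r_{N-m+1}(X^\dagger X)$. At half filling, a link and an inverse link therefore compensate each other up to $O(1/N)$.

**3.2 Products along the chain**

Put $Z_{2i-1}=-X_{2i-1}$ and $Z_{2i}=X_{2i}^{-1}$. If we drop the condition $v_{\ell+1}=v_1$, the equation $Cv=f$ becomes

$$\psi_j=Z_j\psi_{j-1}+\hat f_j,\qquad \hat f_{2i-1}=f_i,\quad \hat f_{2i}=0,\quad v_i=\psi_{2i-2}. \tag{3.2}$$

Thus $\psi_L=\Pi\psi_0+\Phi f$, where $\Pi=Z_L\cdots Z_1$ and $\Phi f=\sum_iZ_L\cdots Z_{2i}f_i$. We write $\|\psi\|^2=\sum_{i=1}^\ell|v_i|^2$.

Let $m=\lfloor N/2\rfloor$. Let $F$ be the span of an independent standard Gaussian $N\times m$ matrix $\Theta$, and put $F_j=Z_j\cdots Z_1F$. Choose successively uniformly random orthonormal bases adapted to $F_j\oplus F_j^\perp$. In these bases

$$Z_j=\begin{pmatrix}\alpha_j&\gamma_j\\0&\delta_j\end{pmatrix}. \tag{3.3}$$

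By the invariance of the links, the matrices (3.3) are independent. Each is invariant in law under left and right multiplication by block-diagonal unitary matrices.

The matrix $\alpha_j^\dagger\alpha_j$ is a corner of $Z_j^\dagger Z_j$, and $\delta_j^\dagger\delta_j$ is its Schur complement. So for any unit vector $e$, the variable $|\alpha_j^{-1}e|^2$ has the law of $1/r_m(Z_j^\dagger Z_j)$, while $|\delta_je|^2$ and $|\delta_j^\dagger e|^2$ have the law of $r_{m+1}(Z_j^\dagger Z_j)$. These laws do not depend on $e$. The squared norm of a propagated vector is therefore a product of independent factors, and (3.1) gives, for $b=1,2$,

$$E|\alpha_i^{-1}\cdots\alpha_j^{-1}e|^{2b}=\omega_N^{2bd}\big(1+O(L/N)\big),\qquad E|\delta_i^\dagger\cdots\delta_j^\dagger e|^{2b}=\omega_N^{-2bd}\big(1+O(L/N)\big). \tag{3.4}$$

Here $d\in\{0,\pm1\}$ is the number of even indices in $[i,j]$ minus the number of odd ones. The second formula also holds for $\delta_j\cdots\delta_ie$. All these squared norms thus have variance $O(L/N)$. The same estimates hold for any $m=N/2+O(1)$.

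We shall combine (3.4) with the identity

$$E(z^\dagger Tz-c)^2=E({\rm Tr}\,T-c)^2+\frac2\beta E\,{\rm Tr}\,T^2, \tag{3.5}$$

valid for a random hermitian $T$ and an independent standard Gaussian vector $z$.

Let $P$ be the orthogonal projector on $F_L=\Pi F$. Let $\mathcal B$ map $\psi_L$ to the values $(v_1,\dots,v_\ell)$ of the homogeneous solution ending at $\psi_L$. If $z$ is standard Gaussian in $F_L$, then (3.4) with $d=0$ shows that each $|(\mathcal Bz)_i|^2/m$ tends to 1 in $L^2$, uniformly in $i$. By (3.5), the matrix $T_1=\mathcal BP\mathcal B^\dagger$ satisfies

$$\frac{{\rm Tr}\,T_1}{N\ell}\to\frac12,\qquad \frac{\|T_1\|_{HS}}{N\ell}\to0\quad\text{in }L^2. \tag{3.6}$$

Next take deterministic weights $w_i\ge0$ with $\sum_iw_i=\ell$, and let $w$ multiply the $i$-th block by $w_i$. For $z\in F_L^\perp$ we have $(\Phi^\dagger z)_i=\delta_{2i}^\dagger\cdots\delta_L^\dagger z$, for which $d=1$. The same argument shows that $T_2=w^{1/2}\Phi^\dagger(1-P)\Phi w^{1/2}$ satisfies

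$$\frac{{\rm Tr}\,T_2}{N\ell}\to\frac1{2\omega^2},\qquad \frac{\|T_2\|_{HS}}{N\ell}\to0\quad\text{in }L^2. \tag{3.7}$$

**3.3 Response to a source**

Let $f$ be an independent Gaussian source of covariance $w$. Let $\Gamma_Ff$ be the solution of (3.2) with $\psi_0\in F$ and $\psi_L\perp F_L$. Its endpoint is $\psi_L=(1-P)\Phi f$. We claim that

$$E\,\|\Gamma_Ff\|^2=O(N\ell^3). \tag{3.8}$$

Denote the components in $F_j$ and $F_j^\perp$ by $\parallel$ and $\perp$. The lower component evolves forward, $\psi_j^\perp=\delta_j\psi_{j-1}^\perp+\hat f_j^\perp$, from $\psi_0^\perp=0$. Given the $\delta$'s it is Gaussian, so (3.4) and Minkowski's inequality give $E|\psi_j^\perp|^4=O(N^2\ell^2)$.

The upper component evolves backward from $\psi_L^\parallel=0$:

$$\psi_i^\parallel=-\sum_{j>i}\alpha_{i+1}^{-1}\cdots\alpha_j^{-1}\big(\gamma_j\psi_{j-1}^\perp+\hat f_j^\parallel\big). \tag{3.9}$$

The terms containing $\hat f^\parallel_j$ are orthogonal in $L^2$ to each other and to the rest. They contribute $O(N\ell)$ to $E|\psi_i^\parallel|^2$.

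The terms containing $\gamma_j$ are also mutually orthogonal. Indeed, changing the signs of $\delta_j$ and of all $\hat f_{j'}^\perp$ with $j'\ge j$ preserves the law. It fixes the $j$-th term and reverses all the later ones.

To bound one such term, note that $E|\alpha_j^{-1}\gamma_je|^2=O(1)$. For odd $j$ this follows from $\|\gamma_j\|\le K$ and (3.1). For even $j$, the matrix $-\alpha_j^{-1}\gamma_j\delta_j^{-1}$ is a block of $Z_j^{-1}=X_j$, so $|\alpha_j^{-1}\gamma_je|\le K|\delta_je|$. Given the earlier steps, the vector $\alpha_j^{-1}\gamma_j\psi^\perp_{j-1}$ is isotropic. The mean square of the $j$-th term is then bounded by a constant times

$$E\Big[|\psi_{j-1}^\perp|^2\;m^{-1}\|\alpha_{i+1}^{-1}\cdots\alpha_{j-1}^{-1}\|_{HS}^2\Big]=O(N\ell),$$

by the Cauchy–Schwarz inequality and (3.4). Summing over $j$ and over the sites proves (3.8).

## 4. Averaging over the boundary conditions

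**4.1 The mean projector**

Let $\bar E$ be the average over $F$ alone, and put $p=\Pi\Pi^\dagger(1+\Pi\Pi^\dagger)^{-1}$. We show that $\bar EP$ is diagonal in an eigenbasis of $p$, and that

$$|\bar EP-p|\le\epsilon\,p(1-p),\qquad \epsilon=\epsilon(\Pi)\to0. \tag{4.1}$$

Work in the singular bases of $\Pi$. Let $y_a$ be the eigenvalues of $\Pi\Pi^\dagger$, and let $\theta_a^\dagger$ be the rows of $\Theta$. The off-diagonal entries of $P$ average to zero, since the sign of each row can be changed. The rank-one inversion formula gives

$$P_{aa}=\frac{y_aq_a}{1+y_aq_a},\qquad q_a=\theta_a^\dagger\,\Xi_a\theta_a,\qquad \Xi_a=\Big(\sum_{a'\ne a}y_{a'}\theta_{a'}\theta_{a'}^\dagger\Big)^{-1}. \tag{4.2}$$

Let $\Xi^{(m)}=(\Theta^\dagger\Pi^\dagger\Pi\Theta)^{-1}$ be the same inverse with no term omitted. For an independent standard Gaussian $\theta$, the variable $\theta^\dagger\Xi^{(m)}\theta$ has the law of

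$$|(\Theta^\dagger\Theta)^{-1/2}\alpha_1^{-1}\cdots\alpha_L^{-1}\theta|^2 .$$

The matrix $(\Theta^\dagger\Theta)^{-1/2}$ contributes an independent factor $1/\chi$, where $\chi$ is the squared norm of a standard Gaussian vector of dimension $N-m+1$. Since $m/(N-m)\to1$, (3.4) shows that the product tends to 1 in $L^2$. By (3.5),

$$E({\rm Tr}\,\Xi^{(m)}-1)^2+E\,{\rm Tr}\,(\Xi^{(m)})^2\to0, \tag{4.3}$$

and likewise with $m+1$ columns.

We now bound $\Xi_a$ on both sides. On the one hand, $\Xi_a\ge\Xi^{(m)}$. On the other hand, take $m+1$ columns and compress $(\Xi^{(m+1)})^{-1}$ to the hyperplane orthogonal to $\theta_a$. The $a$-th term disappears, and the result has the law of $\Xi_a^{-1}$. By interlacing, ${\rm Tr}\,\Xi_a$ and ${\rm Tr}\,\Xi_a^2$ are stochastically bounded by the corresponding traces of $\Xi^{(m+1)}$. For every $a$, (3.5) then gives

$$\bar E(q_a-1)^2\le\bar E({\rm Tr}\,\Xi^{(m)}-1)^2+\bar E({\rm Tr}\,\Xi^{(m+1)}-1)^2+2\bar E\,{\rm Tr}\,(\Xi^{(m+1)})^2 .$$

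The right side does not depend on $a$, and tends to zero by (4.3).

The matrix $1-P$ projects on $(\Pi^\dagger)^{-1}F^\perp$, and $(\Pi^\dagger)^{-1}$ is again an alternating product of links and inverse links. Applying (4.2) to it shows that $1/q_a$ has the law of the variable $q_a$ of this second product, with $N-m$ columns. Hence $\max_a\bar E(q_a^{-1}-1)^2\to0$ as well. Now (4.1) follows from

$$\Big|\frac{yq}{1+yq}-\frac y{1+y}\Big|\le\frac y{(1+y)^2}\,\max\big(|q-1|,\,|q^{-1}-1|\big).$$

**4.2 Least-squares boundary conditions**

Give the solutions of (3.2) the boundary norm $[\psi]^2=\frac12(|\psi_0|^2+|\psi_L|^2)$. Let $Rz$ be the homogeneous solution with $\psi_L=(2p)^{1/2}z$. Let $\Gamma_0f$ be the solution with source $f$ and $\psi_L=(1-p)\Phi f$. Using $(\Pi\Pi^\dagger)^{-1}=(1-p)/p$, one finds

$$[Rz+\Gamma_0f]^2=|z|^2+|Sf|^2,\qquad S=\big((1-p)/2\big)^{1/2}\Phi. \tag{4.4}$$

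Let $G$ have a fixed number of independent Gaussian columns, each with a covariance $w$ as in section 3.2, and put $\Sigma=(SG)^\dagger SG$. With the norms of $R$ and $\Gamma_0G$ taken with respect to $\|\psi\|$, we have

$$\frac{\|R\|_{HS}^2}{N\ell}\to1,\qquad \frac{\|R\|^2}{N\ell}\to0,\qquad \frac{\Sigma}{N\ell}\to\frac1{4\omega^2},\qquad \frac{\|\Gamma_0G\|_{HS}}{N\ell}\to0. \tag{4.5}$$

Indeed, by (4.1), $RR^\dagger=2\mathcal Bp\mathcal B^\dagger$ lies between $2\bar ET_1/(1+\epsilon)$ and $2\bar ET_1/(1-\epsilon)$. The first two limits follow from (3.6) and Jensen's inequality.

In the same way, $2w^{1/2}S^\dagger Sw^{1/2}$ lies between $\bar ET_2/(1+\epsilon)$ and $\bar ET_2/(1-\epsilon)$. By (3.7), given the links, the mean of $\Sigma/N\ell$ tends to $1/4\omega^2$ and the variances of its entries tend to zero.

For the last limit, comparing endpoints gives

$$\bar E\,\Gamma_Ff-\Gamma_0f=Rz,\qquad z=(2p)^{-1/2}(p-\bar EP)\Phi f,$$

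and $|z|\le\epsilon|Sf|$ by (4.1). Therefore, by (3.8),

$$\|\Gamma_0f\|\le\bar E\|\Gamma_Ff\|+\epsilon\|R\|\,|Sf|=O(\sqrt{N\ell^3})+o(N\ell)$$

in probability. This is $o(N\ell)$ because $\ell=o(N)$.

**4.3 Distance from unitarity**

For some $c>0$ we also have

$${\rm Tr}\,(4p-2)=o(N),\qquad {\rm Prob}\big({\rm Tr}\,(4p-2)^2\ge cN\big)\to1. \tag{4.6}$$

The first statement follows from (4.1) and ${\rm Tr}\,P=m$. For the second it suffices to exclude, for a small fixed $\eta$, the event that all but $\eta N$ of the $y_a$ lie in $[1-\eta,1+\eta]$.

Write $\Pi=\Pi'X_1$, and let $\tilde X$ be an independent copy of $X_1$. Suppose that the event holds for both $\Pi'X_1$ and $\Pi'\tilde X$. On a subspace of codimension at most $2\eta N$, both $|X_1^\dagger u|^2$ and $|\tilde X^\dagger u|^2$ are then within a factor $1\pm\eta$ of $|(\Pi'^\dagger)^{-1}u|^2$. So $T=X_1X_1^\dagger-\tilde X\tilde X^\dagger$ has at most $4\eta N$ eigenvalues of modulus above $4\eta K^2$, and ${\rm Tr}\,T^2\le20\eta K^4N$.

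But (i), (ii) and the independence of the two Haar eigenbases imply that $N^{-1}{\rm Tr}\,T^2$ tends to twice the variance of $\mu$, which is positive. For small $\eta$ the double event thus has vanishing probability. By the Cauchy–Schwarz inequality, this probability is at least the square of that of the single event.

## 5. Closing the ring with a Haar matrix

The following lemma does not refer to the chain. Fix $k$ with $\beta k$ even, and put $n=N+k$. Let $A,B$ be deterministic $N\times n$ matrices with $A^\dagger A+B^\dagger B=2$, and let $J=A^\dagger A-B^\dagger B$. Let $Q\ge0$ and $H$ be deterministic, of sizes $n\times n$ and $k\times n$.

**Lemma.** *Suppose that*

$${\rm Tr}\,J=o(N),\quad {\rm Tr}\,J^2\ge cN,\quad {\rm Tr}\,Q\to1,\quad\|Q\|\to0,\quad HH^\dagger\to1. \tag{5.1}$$

*Let $U$ be Haar distributed, and suppose that $D=B-UA$ has rank $N$ almost surely. If the columns of $x$ are a basis of $\ker D$, then*

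$$\big((Hx)^\dagger\big)^{-1}\,x^\dagger Qx\,(Hx)^{-1}\ \longrightarrow\ (YY^\dagger)^{-1} \tag{5.2}$$

*in distribution, where $Y$ is a standard Gaussian $k\times k$ matrix.*

**5.1 Exact distribution of the kernel**

We first make $J$ traceless. On $|\theta|\le1/4$, the function ${\rm Tr}\,J(1+\theta J)^{-1}$ decreases at a rate of order $N$, so it vanishes at some $\theta_0=o(1)$. Multiply $A,B,H$ on the right, and $Q$ on both sides, by $(1+\theta_0J)^{-1/2}$. This preserves (5.1), with another $c$, and the left side of (5.2). With $s=\frac12+\theta_0$ we now have

$${\rm Tr}\,J=0,\qquad\|J\|\le4,\qquad tA^\dagger A+(1-t)B^\dagger B=1+(t-s)J\quad\text{for all }t. \tag{5.3}$$

The left side of (5.2) does not depend on the basis, so we take $x$ to be a uniformly chosen orthonormal frame of $\ker D$. From $Bx=UAx$ we get $x^\dagger Jx=0$. By (5.3), $Ax$ and $Bx$ are then orthonormal frames. Moreover

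$$(Bx)^\dagger D=-x^\dagger J, \tag{5.4}$$

so $Jx$ has rank $k$ whenever $D$ has rank $N$.

Where $Jx$ has rank $k$, the map $(U,x)\mapsto Dx$ is a submersion along its zero set. By the coarea formula, the measure $\delta(Dx)\det(DD^\dagger)^{\beta k/2}\,dU\,dx$ can be integrated in either order.

At fixed $U$, this measure is a constant times the uniform law on the frames of $\ker D$. At fixed $x$, the matrix $UAx$ is uniform among the frames with Gram matrix $x^\dagger A^\dagger Ax$. Its density at $Bx$ is thus a constant times $\delta(x^\dagger Jx)$. The law of $x$ is consequently proportional to

$$\delta(x^\dagger Jx)\;E\big[\det(DD^\dagger)^{\beta k/2}\,\big|\,UAx=Bx\big]\,dx. \tag{5.5}$$

Let $\mathcal N$ be the orthogonal complement of the columns of $x$ and $Jx$. It has dimension $N-k$. By (5.3), $A$ maps $\mathcal N$ into $(Ax)^\perp$ and $B$ maps it into $(Bx)^\perp$. Call these square restrictions $A'$ and $B'$. Conditionally, $U$ restricts to a Haar map $U'$ from $(Ax)^\perp$ to $(Bx)^\perp$. By (5.4), $D$ is block triangular on $x^\perp$, and

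$$\det(DD^\dagger)=\det(x^\dagger J^2x)\,|\det(B'-U'A')|^2. \tag{5.6}$$

**5.2 Integration over the group**

The fermionic colour-flavour transformation gives, for square matrices $A',B'$,

$$E|\det(B'-U'A')|^{\beta k}={\rm const}\int_{[0,1]^{\beta k/2}}|\Delta(t)|^{4/\beta}\prod_{a=1}^{\beta k/2}\det\big(t_aA'^\dagger A'+(1-t_a)B'^\dagger B'\big)\,dt. \tag{5.7}$$

The constant depends only on the dimensions and on $\beta$. This is the formula of Fyodorov and Khoruzhenko [13] for the unitary group, and that of Wei and Khoruzhenko [14] for the full orthogonal group. We have written both in radial variables: $t_a/(1-t_a)$ are the squared singular values of the flavour matrix, which come in equal pairs when $\beta=1$. This is where $\beta k$ must be even.

By (5.3), the determinants in (5.7) equal $\det(1+(t_a-s)J_x)$, where $J_x$ is the compression of $J$ to $\mathcal N$. We show that the integral is asymptotically independent of $x$, uniformly.

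Fix a small $\eta$, and let $u$ be an orthonormal basis of the $2k$-dimensional space $\mathcal N^\perp$. For $|\theta|\le\eta$,

$$\frac{\det(1+\theta J_x)}{\det(1+\theta J)}=\det\big(u^\dagger(1+\theta J)^{-1}u\big)=1+O(\eta).$$

So the box $\max_a|t_a-s|\le\eta$ contributes a quantity independent of $x$, times $1+O(\eta)$. Since ${\rm Tr}\,J=0$, restricting to a smaller box shows that this quantity is at least $c(\eta')e^{-O(\eta'^2N)}$ for each fixed $\eta'<\eta$.

Outside the box we use ${\rm Tr}\,J_x=O(1)$, ${\rm Tr}\,J_x^2\ge cN-O(1)$, and the inequality $\log(1+v)\le v-c'v^2$ for $-1<v\le4$. The integrand is then at most $e^{O(1)-c''\eta^2N}$, which is negligible when $\eta'$ is small enough. Letting $\eta\to0$ after $N\to\infty$, the law of $x$ is proportional to

$$(1+o(1))\,\det(x^\dagger J^2x)^{\beta k/2}\,\delta(x^\dagger Jx)\,dx, \tag{5.8}$$

with an error uniform in $x$.

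**5.3 The Gaussian limit**

Let $g$ be a standard Gaussian $n\times k$ matrix, and put $\xi=g^\dagger Jg/({\rm Tr}\,J^2)^{1/2}$. The frame $g(g^\dagger g)^{-1/2}$ is independent of $g^\dagger g$, and the constraint $\xi=0$ is homogeneous. Conditioning on $\xi=0$ therefore gives this frame a law proportional to $\delta(x^\dagger Jx)\,dx$ on the set where $Jx$ has rank $k$. The weight in (5.8) vanishes off that set.

Without conditioning, (5.1) gives

$$\Omega=\Big(g^\dagger Qg,\ \frac{g^\dagger J^2g}{{\rm Tr}\,J^2},\ \frac{g^\dagger g}{n},\ Hg\Big)\longrightarrow(1,1,1,Y). \tag{5.9}$$

Jointly with this, $\xi$ tends to a non-degenerate Gaussian hermitian matrix. It is independent of $Y$ in the limit, since $Hg$ involves only $k$ directions, whose contribution to $\xi$ vanishes.

To see that (5.9) survives the conditioning, fix a real linear form $\varphi$. For hermitian $\Lambda$, consider $E\exp(i\,{\rm Tr}\,\Lambda\xi+i\varphi(\Omega))$. This Gaussian integral has modulus at most $\det(1+c'\mathcal M^2)^{-\beta/4}$, where $\mathcal M$ is the matrix of the quadratic part of the exponent.

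The matrix $\mathcal M$ equals $J\otimes\Lambda^T/({\rm Tr}\,J^2)^{1/2}$ plus a term of bounded trace norm. The first term has at least $c_1N$ singular values above $c_1\|\Lambda\|/\sqrt N$. For $\|\Lambda\|\ge1$, the second has only $O(\sqrt N)$ singular values above half that value. By Weyl's inequality, the modulus is at most

$$(1+c_2\|\Lambda\|^2/N)^{-c_2N}\qquad(\|\Lambda\|\ge1).$$

For large $N$ this is dominated by a fixed integrable function of $\Lambda$. Fourier inversion at $\xi=0$ and dominated convergence show that the conditional characteristic function of $\Omega$ has the same limit as the unconditional one.

In particular, the weight in (5.8), divided by its value for $x^\dagger J^2x={\rm Tr}\,J^2/n$, is bounded and tends to 1. It can be dropped. Using $g$ itself as a basis, (5.2) follows from (5.9). This proves the lemma.

## 6. Behavior near the origin

**6.1 The inverse matrix on a few sources**

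Replace $X_L$ by $X_LU^{-1}$, with $U$ an independent Haar matrix. This does not change the law of the ring. The solutions of $Cv=f$ are now the solutions of (3.2) with $\psi_0=U\psi_L$.

With probability tending to one, $\Pi$ is not unitary, by (4.6). The analytic function $\det(1-U\Pi)$ then does not vanish identically on any component of the group. To see this, choose $U$ so that $U\Pi$ has eigenvalues $\pm\sqrt{y_a}$. Take the minus sign when $y_a=1$, and use a sign at some $y_a\ne1$ to select the component. Thus $C$ is invertible for almost every $U$.

Let $G$ have $k$ columns as in section 4.2, with $\beta k$ even. The solutions of (3.2) with a source of the form $Gh$ are $\psi=Rz+\Gamma_0Gh$. In the coordinates $x=(z,\Sigma^{1/2}h)$, define

$$Ax=\psi_L,\qquad Bx=\psi_0,\qquad x^\dagger Qx=\frac{\|\psi\|^2}{N\ell},\qquad Hx=\frac{\sqrt{N\ell}}{2\omega}\,h .$$

Equation (4.4) gives $A^\dagger A+B^\dagger B=2$. The compression of $J$ to the $z$ coordinates is $4p-2$, so (4.6) gives the conditions on $J$. Equation (4.5) gives those on $Q$ and $H$, because $\|\Gamma_0G\Sigma^{-1/2}\|_{HS}^2=o(N\ell)$.

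Hence (5.1) holds in probability, and we may apply the lemma conditionally on everything but $U$. The kernel of $B-UA$ consists of the pairs $(v,h)$ with $v=C^{-1}Gh$. We obtain

$$\tau^{-2}\,(C^{-1}G)^\dagger\,C^{-1}G\ \longrightarrow\ (YY^\dagger)^{-1}\quad\text{in distribution},\qquad \tau=\frac{N\ell}{2\omega}. \tag{6.1}$$

**6.2 Zero modes**

Apply (6.1) with $\nu+k$ columns $(G_0,G)$, where $\beta(\nu+k)$ is even. Give the $\nu$ columns of $G_0$ the weights $w=(\ell,0,\dots,0)$, and those of $G$ the weights $w=1$.

By invariance at the first site, deleting $\nu$ rows of $C$ is equivalent in law to projecting out the span of $G_0$. With this choice $\ker C_\nu$ is spanned by $C^{-1}G_0$. The projection of $C^{-1}G$ orthogonally to this kernel is the minimal-norm solution of $C_\nu v=G'$. Here $G'$ is the projection of $G$ on the remaining rows, a standard Gaussian matrix independent of $C_\nu$.

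Taking the Schur complement of the first $\nu$ indices in (6.1) therefore gives

$$W_k=G'^\dagger\,T\,G'\ \longrightarrow\ (YY^\dagger)^{-1},\qquad T=\tau^{-2}(C_\nu C_\nu^\dagger)^{-1}, \tag{6.2}$$

where $Y$ now has size $k\times(k+\nu)$.

**6.3 The lowest levels**

Given $T$, a diagonal entry of $W_k$ has mean ${\rm Tr}\,T$ and variance at most $2({\rm Tr}\,T)^2$. It exceeds $\frac12{\rm Tr}\,T$ with probability at least $1/12$, by the Paley–Zygmund inequality. So (6.2) implies that ${\rm Tr}\,T$ is tight.

The non-zero eigenvalues of $W_k/k$ are those of $T^{1/2}G'G'^\dagger T^{1/2}/k$. Moreover, as in [4],

$$E\Big[\big\|k^{-1}T^{1/2}G'G'^\dagger T^{1/2}-T\big\|_{HS}^2\,\Big|\,T\Big]\le\frac{2({\rm Tr}\,T)^2}{k}.$$

The largest eigenvalues $(\tau\lambda_j)^{-2}$ of $T$ thus differ from those of $W_k/k$ by $O(k^{-1/2})$ in probability, uniformly in $N$.

Let $N\to\infty$ in (6.2), and then $k\to\infty$. By the definition of the Bessel process, the largest eigenvalues of $(YY^\dagger)^{-1}/k$ tend jointly to $4/\zeta_j^2$. Hence $2\tau\lambda_j\to\zeta_j$ jointly in distribution. Since $2\tau=NL/2\omega$, this is (2.3), and the theorem is proved.

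## 7. Longer rings and pure flux

**7.1 Longer rings**

Take unconditioned Gaussian links, $\nu=0$ and $N$ odd. We show that

$$\frac{L}{N\log^2N}\to\infty\quad\Longrightarrow\quad NL\lambda_1\to0, \tag{7.1}$$

so that (2.3) fails.

Use section 3.2 with $m=(N+1)/2$, for which $N-m+1=m$, and propagate a vector of $F_L$ backward. Then $\log|v_i|^2$ is a random walk with steps $\log\chi-\log\chi'$, where $\chi,\chi'$ are independent chi-square variables with $\beta m$ degrees of freedom. The steps are symmetric, with variance of order $1/N$ and fourth moment $O(1/N^2)$.

Divide the chain into disjoint arcs of $2\lceil N\log^2(NL)\rceil$ steps. Their number tends to infinity. By the central limit theorem, each arc has a probability bounded below that $|v_i|$ at its middle exceeds $(NL)^3$ times its values at both ends. These events are independent, so with probability tending to one some interior arc has this property.

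Keep $v$ on that arc and set it to zero elsewhere. Then $Cv$ has only two non-zero blocks, one at each end. By Markov's inequality, all links have norm at most $NL$ with probability tending to one. Therefore $\lambda_1\le2(NL)^{-2}$, which proves (7.1).

**7.2 Pure flux**

Suppose that the links are complex Haar unitary matrices, so that $\mu$ is a point mass. The singular values of $C$ are then $|1-e^{i\vartheta}|$, where $e^{i\ell\vartheta}$ runs over the eigenvalues of a Haar unitary holonomy. Near zero, the rescaled levels form the sine process folded at the origin. Its density is constant, and there are no Bessel oscillations. The exclusion of point masses in (i) is thus necessary, although any fixed spread of the singular values, however small, is sufficient.

## 8. Discussion

For the ring, the universality conjectured in [1] holds in the form of joint convergence of the lowest levels. It extends to real matrices, to zero modes, and to a number of sites growing almost as fast as $N$. The distribution of the links enters only through (2.2). In contrast with the one-matrix problem, their density of singular values at the origin plays no role. Section 7.1 shows that the range of lengths is optimal up to at most a factor $\log^2N$.

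We have not proved convergence of the mean number of levels in an interval, which would require uniform integrability in addition to (2.3). Nor have we treated the cross-over at $L\sim N$, or lattices of higher dimension. The lemma of section 5 is independent of the geometry. For another lattice, what is missing is the analogue of (4.5) and (4.6), which we obtained here from the one-dimensional product structure.

## APPENDIX A: ESTIMATES FOR ONE LINK

We prove (3.1). Let $x_a$ be the eigenvalues of $X^\dagger X$. We use the algebraic identity (4.2) with $y_a$ replaced by $x_a$, and put $\Xi=(\Theta^\dagger X^\dagger X\Theta)^{-1}$ and $q={\rm Tr}\,\Xi$. The norm $\|\cdot\|_2$ is that of $L^2$.

By the conditioning of section 3.1, $\Xi_a^{-1}$ is at least $c_0$ times a Wishart matrix of dimension $m$ with at least $3N/4-1$ samples. Standard bounds on the least singular value of a tall Gaussian matrix [18] then apply, uniformly in the $x_a$. For large $N$, the variable $N\|\Xi_a\|$ has bounded moments of every fixed order. It exceeds a suitable constant only with exponentially small probability. The same holds for $N\|\Xi\|$, since $\Xi\le\Xi_a$.

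The difference $\Xi_a-\Xi$ has rank one, so $0\le{\rm Tr}\,\Xi_a-q\le\|\Xi_a\|$. With (3.5), this gives $\|q_a-q\|_2=O(N^{-1/2})$. Define

$$\phi(t)=\frac1N\sum_a\frac{tx_a}{1+tx_a}.$$

Since $\sum_aP_{aa}=m$ and $x_a\le K^2$, we get $\|\phi(q)-\frac12\|_2=O(N^{-1/2})$.

Let $\bar q$ solve $E\phi(\bar q)=\frac12$. By (i), $\bar q\to\omega^{-2}$. By (ii), $\|\phi(\bar q)-\frac12\|_2=O(N^{-1/2})$. The derivative of $\phi$ is bounded below on bounded intervals, and large values of $q$ are exponentially rare. Hence $\|q-\bar q\|_2=O(N^{-1/2})$.

The QR decomposition of $\Theta$ realizes $1/r_m(X^\dagger X)$ as $\chi\,\Xi_{mm}$. Here $\chi=r_m(\Theta^\dagger\Theta)$ satisfies $\chi/m=1+O(N^{-1/2})$ in $L^4$. The law of $\Xi$ is invariant under conjugation, so $m\,\Xi_{mm}=q+O(N^{-1/2})$ in $L^2$. It is also bounded in $L^4$. Therefore

$$\|\,1/r_m-\bar q\,\|_2=O(N^{-1/2}). \tag{A.1}$$

The same decomposition bounds $\|(X^\dagger X)_m^{-1}\|$ by $\|\Theta\|^2\|\Xi\|$. This gives the second statement of (3.1).

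The means require a better precision than (A.1). By invariance, $E(1/r_m)=m^{-1}E\,{\rm Tr}\,(X^\dagger X)_m^{-1}$. By interlacing,

$$0\le{\rm Tr}\,(X^\dagger X)_{m+1}^{-1}-{\rm Tr}\,(X^\dagger X)_m^{-1}\le\|(X^\dagger X)_{m+1}^{-1}\| .$$

So $E(1/r_m)$ changes by $O(1/N)$ when $m$ changes by one.

Define $\omega_N^{-2}=E(1/r_{\lfloor N/2\rfloor})$, which tends to $\omega^{-2}$ by (A.1). The variable $\omega_N^2/r_m$ has mean $1+O(1/N)$ and variance $O(1/N)$. It is bounded below by a positive constant, because $r_m\le K^2$. Taylor's formula applied to its powers $\pm1,\pm2$ gives the first statement of (3.1).
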